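\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Br}{\textup{Br}}
\newcommand{\BM}{Brauer--Manin\ }
\newcommand{\BMo}{Brauer--Manin obstruction\ }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Weak approximation and one blow-up]
{Non-invariance of weak approximation with Brauer--Manin obstruction via one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak approximation, Brauer--Manin obstruction, field extension, blow-up}
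\thanks{\textit{MSC 2020}: 11G35, 14G05, 14G12}

\begin{abstract}
Over every number field $K$, Y. Liang constructed a 3-fold which satisfies weak approximation with \BMo off the archimedean places, assuming a conjecture of Stoll, and which fails this property over a quadratic extension. We give a short proof of his theorem by blowing up one closed point on the product of a curve and a plane. No Brauer group has to be computed, and Faltings' theorem is not needed. We also recover the unconditional cases, with an explicit example over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a number field $K$. By the reciprocity law, its rational points lie in the \emph{\BM set} $X(\A_K)^{\Br}$, which consists of the adelic points $(M_v)$ such that $\sum_v\operatorname{inv}_v\alpha(M_v)=0$ for all $\alpha\in\Br(X)$. Let $T$ be a finite set of places. If $X(K)$ is dense in the projection of $X(\A_K)^{\Br}$ to $\prod_{v\notin T}X(K_v)$, one says that $X$ satisfies \emph{weak approximation with \BMo off $T$}. The main case is $T=\infty_K$, the set of archimedean places. Y. Liang \cite{Liang} raised the following question.

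\begin{ques}
For varieties with a rational point, is this property preserved by finite extensions of the ground field?
\end{ques}

He showed that the answer is negative for a suitable 3-fold and a suitable quadratic extension $L|K$ \cite[Theorem 4.5]{Liang}. For general $K$, his result assumes a conjecture of M. Stoll on curves (Conjecture \ref{stoll} below). The 3-fold is fibered in Ch\^atelet surfaces over a curve $C$. The proof uses the theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer on these surfaces, B. Poonen's results on the Brauer group of such fibrations \cite{Poonen}, Chebotarev's theorem, and Faltings' theorem.

H. Wu extended the result to all non-trivial extensions, for 3-folds \cite{Wu3} and for surfaces \cite{Wu2}. His proof for surfaces, inspired by Y. Harpaz and A. Skorobogatov \cite{HaSk}, is the simplest earlier one that we know. He pulls back a pencil of conics along a map $C\to\PP^1$ with prescribed zeros and poles and controlled ramification, so that the fibers over $C(L)\setminus C(K)$ are pairs of lines. He then proves that the total space is smooth and connected, and computes the Brauer group of the singular fiber by \'etale cohomology. The finiteness of $C(L)$ again comes from Faltings' theorem.

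\textbf{Main results.}
We give a direct proof of the following statement. Liang's theorem is contained in the case $d=3$, $[L:K]=2$, and the case $d=2$ is Wu's.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $L|K$ be a non-trivial extension of number fields and let $d\geq2$. There is a smooth projective geometrically integral $K$-variety $X$ of dimension $d$ with the following properties.
\begin{itemize}
\item[-] The set $X(K)$, hence also $X(\A_K)^{\Br}$, is non-empty. Under Conjecture \ref{stoll} over $K$, the variety $X$ satisfies weak approximation with \BMo off $\infty_K$.
\item[-] Unconditionally, $X_L$ fails weak approximation with \BMo off $\infty_L$, and indeed off every finite set of places.
\end{itemize}
\end{thm}

The variety $X$ is the blow-up of $C\times\PP^{d-1}$ at one non-rational closed point. There is no pencil and no auxiliary map to $\PP^1$, and smoothness and connectedness are automatic. The only Brauer group that we need to know is that of projective space. The curve $C$ is obtained from the Mordell--Weil theorem for $y^2=x^3+1$.

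Over $\Q$, and over the five quadratic fields treated in \cite{Liang}, we get examples with $[L:K]=2$ that require no conjecture. For $\Q(\sqrt{-1})|\Q$, take the elliptic curve $C:y^2=x^3+x$ and blow up $C\times\PP^2$ at the closed point
$$\{x^2+1=y=0\}\times\{(0:0:1)\}.$$

Several ideas are borrowed. Fibering over a curve with finitely many rational points is Poonen's device \cite{Poonen}, and the argument over $K$ is the fibration argument of \cite{Liang}. Placing a reducible fiber over a point of $C(L)\setminus C(K)$ is Wu's idea. J.-L. Colliot-Th\'el\`ene, A. P\'al and Skorobogatov move a local point along a rational curve in \cite[\S3.2]{CTPS}. To our knowledge, the observation that a blow-up can destroy density in the \BM set goes back to their discussion of birational invariance \cite[\S6]{CTPS}. The height argument in Lemma \ref{curve} is the Dem'janenko--Manin method \cite[\S5.2]{Serre}, which Poonen used for a similar purpose in \cite[Lemma 2.1]{PoonenCurves}. Our contribution is to notice that a blow-up at a non-rational point can replace the earlier constructions entirely.

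\section{Preliminaries}\label{prelim}

Curves are smooth, projective and geometrically integral, unless they are called affine. Besides weak approximation on projective space, the proof uses three textbook facts over a number field $k$. We write $h$ for the absolute logarithmic height on $\PP^1$.

\begin{enumerate}
\item[(A)] One has $\Br(\PP^m_k)=\Br(k)$ \cite[\S6.1]{CTS}. Hence a Brauer class on a $k$-variety takes the same value at all $k$-points of a subvariety isomorphic to $\PP^m_k$.
\item[(B)] For an elliptic curve $E$ in Weierstrass form, the group $E(k)$ is finitely generated. It carries a real symmetric bilinear form with $\langle P,P\rangle=h(x(P))+O(1)$ \cite[\S B.5 and Part C]{HS}.
\item[(C)] Let $\varphi,\psi:C\to\PP^1$ be morphisms from a curve, with $\psi$ non-constant. Along any infinite sequence of distinct points $R\in C(k)$, one has $h(\psi(R))\to\infty$ and $h(\varphi(R))/h(\psi(R))\to\deg\varphi/\deg\psi$ \cite[Theorem B.2.3 and Proposition B.3.5]{HS}.
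\end{enumerate}

\begin{lem}\label{curve}
Let $L|K$ be a non-trivial extension of number fields. There is a curve $C$ over $K$ such that $C(L)$ is finite and $\emptyset\neq C(K)\neq C(L)$.
\end{lem}

Write $L=K(\theta)$, and fix a separable polynomial $F\in K[t]$ of odd degree at least $5$ with $F(0)=F(\theta)=0$. Faltings' theorem \cite{Faltings} says that a curve of genus at least $2$ has finitely many points over any number field. A reader who grants it, as the earlier proofs do, may take the curve $y^2=F(t)$, with its points $(0,0)$ and $(\theta,0)$, and go on to \S\ref{examples}. The following proof avoids that theorem.

\begin{proof}
Let $E$ be the elliptic curve $y^2=x^3+1$, and fix an integer $n>\operatorname{rank}E(L)$. The polynomials $i^3F^3+1$, for $1\leq i\leq n$, have odd degree and are pairwise coprime. They are therefore independent modulo squares in $\overline K(t)^*$, so the equations
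$$y_i^2=i^3F(t)^3+1\qquad(1\leq i\leq n)$$
define a geometrically integral affine curve. Let $C$ be its smooth projective model. The smooth points $(t,y_1,\dots,y_n)=(0,1,\dots,1)$ and $(\theta,1,\dots,1)$ show that $\emptyset\neq C(K)\neq C(L)$.

Consider the morphisms $f_i=(iF(t),y_i):C\to E$. For $i\neq j$, the automorphism $y_j\mapsto-y_j$ of $C$ exchanges $x\circ(f_i+f_j)$ and $x\circ(f_i-f_j)$, so these two maps to $\PP^1$ have the same degree. Suppose that $C(L)$ is infinite. Let $R$ run through a sequence of distinct points of $C(L)$, and put $H=h(F(t(R)))$. By (B) and (C), we have $H\to\infty$ and $\langle f_i(R),f_i(R)\rangle/H\to1$, while for $i\neq j$
$$4\langle f_i(R),f_j(R)\rangle=h\bigl(x((f_i+f_j)(R))\bigr)-h\bigl(x((f_i-f_j)(R))\bigr)+O(1)=o(H).$$
So the Gram matrix of $f_1(R),\dots,f_n(R)$, divided by $H$, tends to the identity. These $n$ points of $E(L)$ are thus linearly independent for some $R$, contrary to the choice of $n$.
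\end{proof}

\section{Examples obtained by blowing up a point}\label{examples}

\subsection{The construction}\label{construction}\ \\
Let $C$ be any curve with the properties in Lemma \ref{curve}, and put $m=d-1\geq1$. Choose $Q\in C(L)\setminus C(K)$ and $o\in\PP^m(K)$. Let $q$ be the closed point of $C$ under $Q$; it is not $K$-rational. Define
$$X=\operatorname{Bl}_{q\times o}(C\times\PP^m),$$
and let $\beta:X\to C$ be the projection. The center is a reduced closed point, so $X$ is smooth, projective and geometrically integral of dimension $d$.

\subsection{\BMo over $L$}\ \\
Blowing up commutes with field extension. Thus $X_L$ is the blow-up of $C_L\times\PP^m_L$ at finitely many closed points, one of which is the $L$-point $(Q,o)$.

\begin{prop}\label{overL}
For every finite set $T$ of places of $L$, the variety $X_L$ fails weak approximation with \BMo off $T$.
\end{prop}

\begin{proof}
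Let $D\subset X_L$ be the whole exceptional divisor. Let $G\subset X_L$ be the union of the strict transforms of the fibers $\{R\}\times\PP^m_L$ for $R\in C(L)$. It is Zariski closed because $C(L)$ is finite. Every $L$-point of $X$ lies over a point of $C(L)$, so
\begin{equation}\label{cover}
X(L)=D(L)\cup G(L).\tag{$*$}
\end{equation}

The component $D_Q\simeq\PP^m_L$ of $D$ above $(Q,o)$ meets $G$ in a hyperplane, formed by the directions tangent to $\{Q\}\times\PP^m_L$. Choose $a\in D_Q(L)$ with $a\notin G$. Let $\ell\simeq\PP^1_L$ be the strict transform of a line of $\{Q\}\times\PP^m_L$ through $(Q,o)$. It meets $D$ in a single point $c\in D_Q(L)$. Choose $b\in\ell(L)$ with $b\notin D$. By (A), applied to $D_Q$ and to $\ell$,
$$\alpha(a)=\alpha(c)=\alpha(b)\in\Br(L)\qquad\text{for all }\alpha\in\Br(X_L).$$

Take distinct places $w_1,w_2\notin T$. Put $M_{w_1}=a$, and $M_w=b$ for all $w\neq w_1$. For every $\alpha\in\Br(X_L)$, the reciprocity law gives
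$$\sum_w\operatorname{inv}_w\alpha(M_w)=\sum_w\operatorname{inv}_w\alpha(b)=0.$$
So $(M_w)$ belongs to the \BM set of $X_L$. The adelic points lying outside $G$ at $w_1$ and outside $D$ at $w_2$ form an open neighbourhood of $(M_w)$, defined without any condition at $T$. By \eqref{cover}, it contains no point of $X(L)$.
\end{proof}

\subsection{\BMo over $K$}\ \\
The hypothesis in Liang's theorem is the following form of \cite[Conjecture 9.1]{Stoll}. We need it only for the chosen curve $C$.

\begin{conj}[Stoll]\label{stoll}
Every curve over $K$ satisfies weak approximation with \BMo off $\infty_K$.
\end{conj}

\begin{prop}\label{overK}
The set $X(K)$ is non-empty. If Conjecture \ref{stoll} holds for $C$, then $X$ satisfies weak approximation with \BMo off $\infty_K$.
\end{prop}

\begin{proof}
Since $q$ is not $K$-rational, $\beta^{-1}(R)\simeq\PP^m_K$ for every $R\in C(K)$. In particular $X(K)\neq\emptyset$.

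Let $(M_v)\in X(\A_K)^{\Br}$. Its image $(\beta(M_v))$ lies in $C(\A_K)^{\Br}$. The finite set $C(K)$ is closed in $\prod_{v\notin\infty_K}C(K_v)$. The conjecture therefore gives one point $R\in C(K)$ such that $\beta(M_v)=R$ for all $v\notin\infty_K$. By weak approximation on $\beta^{-1}(R)\simeq\PP^m_K$, the family $(M_v)_{v\notin\infty_K}$ is in the closure of $X(K)$.
\end{proof}

\subsection{The main result}\ \\
Lemma \ref{curve} provides the curve, and Propositions \ref{overL} and \ref{overK} complete the proof of the following theorem.

\begin{thm}\label{main}
Let $L|K$ be a non-trivial extension of number fields and let $d\geq2$. The smooth projective geometrically integral $d$-fold $X$ of \S\ref{construction} has the following properties.
\begin{itemize}
\item[-] It has a $K$-point. If Conjecture \ref{stoll} holds for $C$, it satisfies weak approximation with \BMo off $\infty_K$.
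\item[-] The variety $X_L$ fails weak approximation with \BMo off every finite set of places of $L$.
\end{itemize}
\end{thm}

\begin{rem}
As in \cite{Liang}, the theorem also holds for the \'etale-\BM obstruction. Over $K$ this is formal, since the \'etale-\BM set lies between $X(K)$ and $X(\A_K)^{\Br}$. Over $L$, let $Y\to X_L$ be a torsor under a finite $L$-group scheme, twisted so that $a$ lifts to $a'\in Y(L)$. Projective spaces are geometrically simply connected, so $Y$ has a section over $D_Q$ through $a'$. This section lifts $c$ to a point $c'$, and the section over $\ell$ through $c'$ lifts $b$ to a point $b'\in Y(L)$. By (A), each class in $\Br(Y)$ has the same value at $a'$ and $b'$. So the adelic point equal to $a'$ at $w_1$ and to $b'$ elsewhere is a lift of $(M_w)$ orthogonal to $\Br(Y)$.
\end{rem}

\subsection{An unconditional example over $\Q$}\label{overQ}\ \\
To remove the conjecture we follow \cite{Liang} and take for $C$ an elliptic curve. We use the following known results.

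\begin{enumerate}
\item[(i)] Conjecture \ref{stoll} holds for an elliptic curve with finite Tate--Shafarevich group \cite[Proposition 6.2.4]{Sk}.
\item[(ii)] Let $A$ be an elliptic curve over a number field $k$. If $A$ and its quadratic twist by $\delta$ have finite Mordell--Weil groups over $k$, then so has $A$ over $k(\sqrt\delta)$. The same holds for Tate--Shafarevich groups. Indeed, the Weil restriction is isogenous to the product of the two curves, and finiteness is invariant under isogeny; see \cite{Milne72} and \cite[Lemma I.7.1]{MilneADT}.
\item[(iii)] If a CM elliptic curve $A$ over $\Q$ has analytic rank $0$, then $A(\Q)$ and $\sha(A,\Q)$ are finite \cite{CW,Rubin}.
\item[(iv)] For a square-free integer $n>0$, the curve $y^2=x^3-n^2x$ has analytic rank $0$ if and only if $\sum(-1)^u\neq0$. The sum is over the $(r,s,u)\in\Z^3$ with $r^2+2s^2+8u^2=n$ if $n$ is odd, and with $r^2+4s^2+8u^2=n/2$ if $n$ is even \cite{Tunnell}.
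\end{enumerate}

Let $A_n$ be the CM curve $y^2=x^3+4n^2x$. It is $2$-isogenous to $y^2=x^3-n^2x$, and its twist by an integer $\delta$ is $A_{n|\delta|}$. For $n=1,2,3,10,19$, the sums in (iv) are $2,2,4,4,-4$. Hence $A_n(\Q)$ and $\sha(A_n,\Q)$ are finite for these five values.

Now let $K=\Q$ and $L=\Q(\sqrt{-1})$, and let $C\simeq A_2$ be the curve $y^2=x^3+x$. By (i), it satisfies Conjecture \ref{stoll}. It is its own twist by $-1$, so $C(L)$ is finite by (ii). With $Q=(\sqrt{-1},0)$ and $d=3$ we obtain the 3-fold of the introduction, for which both conclusions of Theorem \ref{main} are unconditional.

\subsection{Quadratic number fields}\ \\
The five fields of \cite[\S4.6]{Liang} are covered by the following choices.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
$K$ & $L$ & $C$ & $Q$\\
\hline\hline
$\Q(\sqrt{\delta})$, $\delta=3,-3,-19$ & $K(\sqrt{-1})$ & $y^2=x^3+4x$ & $(2\sqrt{-1},0)$\\
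\hline
$\Q(\sqrt{-5})$ & $K(\sqrt{-1})$ & $y^2=x^3+x$ & $(\sqrt{-1},0)$\\
\hline
$\Q(\sqrt{-1})$ & $K(\sqrt2)$ & $y^2=x^3-x$ & $(1+\sqrt2,2+\sqrt2)$\\
\hline
\end{tabular}
\end{center}
\medskip

In each case, $C$ and its twists by the three quadratic subfields of $L$ are isogenous over $\Q$ to curves $A_n$ with $n\in\{1,2,3,10,19\}$. By (ii), the groups $C(L)$ and $\sha(C,K)$ are finite. Since $Q\in C(L)\setminus C(K)$, Theorem \ref{main} applies, and by (i) it is unconditional.

\section{Remarks on related questions}

\subsection{Arbitrary extensions of $\Q$}
Stoll proved his conjecture for every curve with a non-constant map to an abelian variety whose Mordell--Weil and Tate--Shafarevich groups are finite \cite[Theorem 8.6 and \S7]{Stoll}. The curve in the proof of Lemma \ref{curve} maps onto the CM curve $y^2=x^3+1$, which has analytic rank $0$ over $\Q$. So for $K=\Q$, Theorem \ref{intro} is unconditional for every number field $L\neq\Q$.

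\subsection{Which extensions preserve the property}
Liang asks this in \cite[\S5.3]{Liang}. For our varieties the answer is as follows. Let $K'|K$ be a finite extension such that $C(K')$ is finite and $C_{K'}$ satisfies Stoll's conjecture. Then $X_{K'}$ fails weak approximation with \BMo off $\infty_{K'}$ if and only if the residue field of $q$ has a $K$-embedding into $K'$. Indeed, an embedding gives a $K'$-point of $C$ above $q$, and the proof of Proposition \ref{overL} applies. If there is no embedding, all fibers over $C(K')$ are projective spaces, and the proof of Proposition \ref{overK} applies.

\end{document}
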